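# Yang's inequality with the sharp constant for polyharmonic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $l$-th roots of the Dirichlet eigenvalues of $(-\Delta)^l$ on any bounded open subset of $\mathbb R^n$ satisfy Yang's inequality with the optimal constant $4/n$. Consequently $\lambda_{k+1}\le(1+4/n)^l k^{2l/n}\lambda_1$, and the exponent is optimal. We also strictly strengthen the inequality of Jost, Li-Jost, Wang and Xia for every $n$ and every $l\ge2$. For the clamped plate we lower the known constant $8(n+2)/n^2$ to $8/(n-4+2\sqrt3)$. Finally, we show that for the eigenvalues themselves the constant $4l/n$ predicted by Weyl's law is false in general.

## 1. Known results and new results

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set and let $l\ge2$ be an integer. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $(-\Delta)^l$ with form domain $H_0^l(\Omega)$. Put
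$$\theta=1-\frac1l,\qquad \mu_i=\lambda_i^{1/l},\qquad C_{n,l}=\frac{4l(n+2l-2)}{n^2}.$$
For fixed $k$, write $d_i=\lambda_{k+1}-\lambda_i$. Sums involving $d_i$ run over $1\le i\le k$.

### Previous work

Jost, Li-Jost, Wang and Xia [JLWX] proved
$$\Big(\sum d_i^2\Big)^2\le C_{n,l}\sum d_i^2\lambda_i^\theta\ \sum d_i\lambda_i^{1/l}.\tag{1}$$
This implies
$$\sum d_i^2\le C_{n,l}\sum d_i\lambda_i,\tag{2}$$
which was also obtained by Cheng, Ichikawa and Mametsuka [CIM]. See [WX] for $l=2$. For $l=1$, (2) is Yang's inequality.

To my knowledge, $C_{n,l}$ is the best constant known in (2). For $l=2$, $k=1$, Hile and Yeh [HY] have the better bounds $\lambda_2/\lambda_1\le7.103$ for $n=2$ and $\lambda_2/\lambda_1\le4.792$ for $n=3$. Further inequalities for $l=2$ appear in [JPWH], whose text I have not been able to consult. Dai, Sun and Zhang [DSZ] recently showed that the ball does not maximize $\lambda_2/\lambda_1$ for $l=2$.

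For $l\ge2$, neither (1) nor (2) is sharp as $k\to\infty$. Through the Cheng–Yang recursion [CY1], (2) bounds $\lambda_{k+1}/\lambda_1$ by a multiple of $k^{C_{n,l}/2}$, whereas Weyl's law gives $k^{2l/n}$. Cheng and Wei [CW] raised the problem of an upper bound of optimal order for $l=2$. As a route to it, they recorded Cheng's conjecture that (2) holds for $l=2$ with the constant $8/n$.

### New results

**Theorem 1.** *For every $z>0$,*
$$\sum_i(z-\mu_i)_+^2\le\frac4n\sum_i(z-\mu_i)_+\,\mu_i.\tag{3}$$
*There is no $\Omega$ for which $4/n$ can be lowered. Moreover, for every $k\ge1$,*
$$\lambda_{k+1}\le\Big(1+\frac4n\Big)^l k^{2l/n}\lambda_1.\tag{4}$$

For a planar plate, (4) reads $\lambda_{k+1}\le9k^2\lambda_1$, while the same argument applied to (2) gives $9k^4\lambda_1$.

**Theorem 2.** *Let $\sigma_l=(\sqrt{2l-1}-1)^2$ and $\beta=\sigma_l/(2l)$. If $n>\sigma_l$, then for every $z>0$,*
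$$\sum_i\lambda_i^{-\beta}(z-\lambda_i)_+^2\le\frac{4l}{n-\sigma_l}\sum_i\lambda_i^{1-\beta}(z-\lambda_i)_+.\tag{5}$$
*There is no $\Omega$ for which the constant in (5) can be lowered. Furthermore,*
$$\sum d_i^2\le\frac{4l}{n-\sigma_l}\sum d_i\lambda_i.\tag{6}$$

The constant in (6) is smaller than $C_{n,l}$ whenever $n>(l-1)(\sqrt{2l-1}-1)$. For $l=2$ this covers every dimension, and in the plane the constant drops from $8$ to $2+2\sqrt3<5.465$. Taking $k=1$ gives $\lambda_2/\lambda_1<6.465$ for $n=2$ and $\lambda_2/\lambda_1<4.247$ for $n=3$, which improves [HY].

The next theorem gives a smaller gain, but it applies to all $n$, $l$ and $k$.

**Theorem 3.** *Suppose $\lambda_{k+1}>\lambda_1$, and set*
$$\eta(\delta)=1-\frac{(1-\delta)_+^2}{4l+1},\qquad \delta_*=\frac n{n+2l-2},\qquad \delta_i=\delta_*\lambda_i^\theta\,\frac{\sum d_j^2}{\sum d_j^2\lambda_j^\theta}.$$
*Then*
$$\Big(\sum d_i^2\Big)^2\le C_{n,l}\sum d_i^2\lambda_i^\theta\ \sum\eta(\delta_i)\,d_i\lambda_i^{1/l}.\tag{7}$$
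*Also, (2) holds with the smaller constant $\eta(\delta_*)C_{n,l}$.*

Since $\eta\le1$ and $\delta_1\le\delta_*<1$, the right side of (7) is always strictly smaller than that of (1).

**Theorem 4.** *Let $0<\tau<1$. There are orders $l_n$ with $2l_n/n\to\tau$, and smooth bounded connected domains $\Omega_n\subset\mathbb R^n$, such that the eigenvalues of $(-\Delta)^{l_n}$ satisfy*
$$\liminf_{n\to\infty}\frac{\lambda_2(\Omega_n)}{\lambda_1(\Omega_n)}\ge\frac1{1-2\tau+2\tau^2}=\frac{1+2\tau+2\tau^2}{1+4\tau^4}.$$

This limits how far Theorems 1–3 can be improved.

* For $\tau<1/2$ the lower bound exceeds $1+2\tau$. So (2) with the constant $4l/n$, the analogue of Cheng's conjecture for all orders, is false.
* There is no exponent $a>0$, independent of $n$ and $l$, for which the numbers $\lambda_i^a$ always satisfy Yang's inequality with the Weyl constant $4la/n$. That would give the upper bound $(1+2a\tau)^{1/a}=1+2\tau+2(1-a)\tau^2+O(\tau^3)$.
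* In (6), $\sigma_l\sim2l$ cannot be replaced by $cl$ with $c<2$. That would give the upper bound $1+2\tau+c\tau^2+O(\tau^3)$.

Cheng's conjecture for $l=2$ itself is not settled here. The bound of optimal order that motivated it is (4).

### Method

We symmetrize sum rules, as Harrell and Stubbe did [HS]. The difficulty for $l\ge2$ is that the commutator $[(-\Delta)^l,x]$ has order $2l-1$, so the energy does not control its $L^2$ norm. We control its matrix elements by a weighted Bessel inequality instead.

## 2. Two lemmas

Extend functions by zero and use the unitary Fourier transform. Put $T(\xi)=|\xi|^{2l}$, so that $|\xi|^2=T^{1-\theta}$. The quadratic form is $q(u,v)=\int T\hat u\overline{\hat v}$.

Let $(u_j)$ be a real orthonormal basis of eigenfunctions. Define the vectors
$$A_{ij}=\int \mathrm i\xi\,\hat u_i\overline{\hat u_j}\,d\xi=\int u_j\nabla u_i\,dx,\qquad B_{ij}=\int \mathrm i\xi\,T^\theta\hat u_i\overline{\hat u_j}\,d\xi.$$
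The integrals converge because $u_i,u_j\in H^l$. Both vectors are real and antisymmetric in $(i,j)$.

Write $\langle\varphi(t)\rangle_i=\int\varphi(T/\lambda_i)|\hat u_i|^2d\xi$. Then $\langle1\rangle_i=\langle t\rangle_i=1$.

**Lemma 1 (sum rules).** *If $f:(0,\infty)\to\mathbb R$ vanishes for large arguments, then*
$$\frac n{4l}\sum_if(\lambda_i)=\sum_{\lambda_i\ne\lambda_j}f(\lambda_i)\frac{A_{ij}\cdot B_{ij}}{\lambda_j-\lambda_i}=\sum_{\lambda_i<\lambda_j}\frac{f(\lambda_i)-f(\lambda_j)}{\lambda_j-\lambda_i}\,A_{ij}\cdot B_{ij}.\tag{8}$$
*For each $i$,*
$$\sum_{j:\lambda_j\ne\lambda_i}\frac{|B_{ij}|^2}{\lambda_j-\lambda_i}=\frac{n+2l-2}{4l}\,\lambda_i^\theta\langle t^\theta\rangle_i.\tag{9}$$
*All these series converge absolutely.*

*Proof.* Multiplication by a polynomial is bounded on $H_0^l(\Omega)$. The integrations by parts below therefore extend from $C_c^\infty(\Omega)$ by density.

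Let $X_{ij}=\int xu_iu_j$. The weak eigenvalue equation and $\nabla T=2l\xi T^\theta$ give
$$(\lambda_j-\lambda_i)X_{ij}=q(xu_i,u_j)-q(u_i,xu_j)=\mathrm i\int T\,\nabla(\hat u_i\overline{\hat u_j})=-2lB_{ij}.$$
By Parseval's identity in $L^2(\Omega)$,
$$\sum_jX_{ij}\cdot A_{ij}=\int u_i\,x\cdot\nabla u_i=-\frac n2.$$
Multiply by $f(\lambda_i)$ and sum over $i$. The terms with $\lambda_i=\lambda_j$ cancel, because $X_{ij}\cdot A_{ij}$ is antisymmetric. This gives the first equality in (8). The second follows from the symmetry of $A_{ij}\cdot B_{ij}$.

Next,
$$\sum_j(\lambda_j-\lambda_i)|X_{ij}|^2=\sum_{a=1}^nq(x_au_i,x_au_i)-q(u_i,|x|^2u_i)=\frac12\int(\Delta T)|\hat u_i|^2.$$
Since $\Delta T=2l(n+2l-2)T^\theta$, this is (9). ∎

**Lemma 2 (weighted Bessel inequality).** *Let $\omega(t)$ be $1$, or $(t+s)^{-1}$ with $s>0$, or $t^{-\theta}$. If $F:\mathbb R^n\to\mathbb C^n$ satisfies $\int\omega(T)|F|^2<\infty$, then*
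$$\sum_j\omega(\lambda_j)\Big|\int F\,\overline{\hat u_j}\Big|^2\le\int\omega(T)|F|^2.$$

*Proof.* The first case is Bessel's inequality. For the second, the functions $\big(\frac{T+s}{\lambda_j+s}\big)^{1/2}\hat u_j$ are orthonormal, so we may apply Bessel's inequality to $(T+s)^{-1/2}F$. The third follows from the second by Tonelli's theorem and the formula
$$t^{-\theta}=\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^{-\theta}}{t+s}\,ds,$$
as in the usual proof of the Löwner–Heinz inequality. ∎

We will also use
$$t^{1-\theta}(t^\theta-1)^2\le\theta^2(t-1)^2\qquad(t>0).\tag{10}$$
With $t=e^{2s}$, this is the convexity inequality $|\sinh\theta s|\le\theta|\sinh s|$.

## 3. Proof of Theorem 1

Lemma 2 and Jensen's inequality give
$$\sum_j|A_{ij}|^2\le\int T^{1-\theta}|\hat u_i|^2\le\mu_i,\qquad \sum_j\lambda_j^{-\theta}|B_{ij}|^2\le\int T|\hat u_i|^2=\lambda_i.\tag{11}$$
Let $h_i=(z-\mu_i)_+$. If $\mu_i<\mu_j$, then
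$$0\le h_i^2-h_j^2\le(h_i+h_j)(\mu_j-\mu_i).$$
By the arithmetic–geometric mean inequality,
$$\frac{\lambda_j-\lambda_i}{\mu_j-\mu_i}=\sum_{r=0}^{l-1}\mu_i^r\mu_j^{l-1-r}\ge l(\lambda_i\lambda_j)^{\theta/2}.$$
Apply (8) with $f(\lambda_i)=h_i^2$, then Cauchy–Schwarz and (11):
$$\frac n4\sum_ih_i^2\le\sum_ih_i\sum_j\frac{|A_{ij}||B_{ij}|}{(\lambda_i\lambda_j)^{\theta/2}}\le\sum_ih_i\,\lambda_i^{-\theta/2}\mu_i^{1/2}\lambda_i^{1/2}=\sum_ih_i\mu_i.$$
This is (3).

**Sharpness.** Weyl's law states that $\#\{i:\mu_i<z\}\sim Wz^{n/2}$ with $W>0$. Hence, as $z\to\infty$,
$$\sum h_i^2\sim\frac{8Wz^{2+n/2}}{(n+2)(n+4)},\qquad \sum h_i\mu_i\sim\frac{2nWz^{2+n/2}}{(n+2)(n+4)}.$$
The quotient tends to $4/n$.

**Proof of (4).** We argue as for the Laplacian [CY1, HH]. Put $R(z)=\sum h_i^2$ and $c=4/(n+4)$. Then (3) says
$$R(z)\le cz\sum h_i=\tfrac c2\,zR'(z).$$
Thus $R(z)/z^{2+n/2}$ is nondecreasing.

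At $z_0=(1+4/n)\mu_1$, the first term alone gives $R(z_0)\ge c^2z_0^2$. At $z=\mu_{k+1}$ we have $\sum h_i\le\sqrt{kR(z)}$, so $R(z)\le kc^2z^2$. If $z\ge z_0$, monotonicity gives $(z/z_0)^{n/2}\le k$, which is (4). If $z<z_0$, (4) is immediate. ∎

## 4. Proof of Theorem 2

Put $\alpha=\sqrt{1-\theta^2}=\sqrt{2l-1}/l$, $p=(1-\alpha)/2$ and $p'=1-p$. Then $\beta=2p$, $\sigma_l=4lp$ and $4pp'=\theta^2$. By (10),
$$\tfrac14t^{1-\theta}(t^\theta+1)^2\le t+pp'(t-1)^2=(p'+pt)(p+p't).$$
We also have $4\lambda_i^\theta(A_{ij}\cdot B_{ij})_+\le|B_{ij}+\lambda_i^\theta A_{ij}|^2$. Lemma 2, with $F=\mathrm i\xi(T^\theta+\lambda_i^\theta)\hat u_i$ and $s=p'\lambda_i/p$, therefore gives
$$\sum_j\frac{(A_{ij}\cdot B_{ij})_+}{p'\lambda_i+p\lambda_j}\le\Big\langle\frac{t^{1-\theta}(t^\theta+1)^2}{4(p'+pt)}\Big\rangle_i\le\langle p+p't\rangle_i=1.\tag{12}$$

Define
$$f(a)=a^{-\beta}(z-a)_+^2,\qquad g(a)=a^{-\beta}(z-a)_+(p'a+pz).$$
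We claim that for $0<a<b$,
$$0\le\frac{f(a)-f(b)}{b-a}\le\frac{g(a)}{p'a+pb}+\frac{g(b)}{p'b+pa}.\tag{13}$$
The left inequality is clear, and so is the case $a\ge z$. If $a<z\le b$, the right inequality follows because $y\mapsto(y-a)/(p'a+py)$ is increasing.

If $b<z$, the right side of (13) minus the middle term equals
$$\frac{(z-a)(z-b)}{b-a}\left(\frac{b^\alpha}{p'b+pa}-\frac{a^\alpha}{p'a+pb}\right).$$
Write $b/a=e^{2s}$. Concavity of $\tanh$ on $[0,\infty)$ gives
$$\frac{p'b+pa}{p'a+pb}=\frac{1+\alpha\tanh s}{1-\alpha\tanh s}\le\frac{1+\tanh\alpha s}{1-\tanh\alpha s}=(b/a)^\alpha.$$
This proves (13).

Combining (8), (13) and (12), we get
$$\frac n{4l}\sum_if(\lambda_i)\le\sum_ig(\lambda_i)=p\sum_if(\lambda_i)+\sum_i\lambda_i^{1-\beta}(z-\lambda_i)_+.$$
This is (5).

For sharpness, let $\gamma=n/(2l)-\beta>0$. By Weyl's law, the quotient of the two sums in (5) tends, as $z\to\infty$, to
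$$\frac{\int_0^1t^{\gamma-1}(1-t)^2dt}{\int_0^1t^\gamma(1-t)\,dt}=\frac2\gamma=\frac{4l}{n-\sigma_l}.$$

Finally, put $\lambda_*=z/(1+2/\gamma)$. Then (5) reads $\sum_i\lambda_i^{-\beta}(z-\lambda_i)_+(\lambda_*-\lambda_i)\le0$. Replacing $\lambda_i^{-\beta}$ by $\lambda_*^{-\beta}$ does not increase any term. Taking $z=\lambda_{k+1}$ gives (6). ∎

## 5. Proof of Theorem 3

We prove that
$$2n\sum d_i^2\le(n+2l-2)\sum\delta_id_i^2+4l\sum\frac{\eta(\delta_i)}{\delta_i}\,d_i\lambda_i\tag{14}$$
for all positive $\delta_1,\dots,\delta_k$ such that $\delta_i\lambda_i^{-\theta}$ is nonincreasing. The device of monotone parameters comes from [CY2]. The choice of $\delta_i$ in the theorem gives (7), and the choice $\delta_i=\delta_*$ gives the last assertion.

Discarding indices with $d_i=0$, we may assume $\lambda_k<\lambda_{k+1}$. Set $Q_{ij}=2A_{ij}\cdot B_{ij}-\delta_i\lambda_i^{-\theta}|B_{ij}|^2$. By Lemma 1,
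$$S:=\sum_{i\le k}d_i^2\sum_{j:\lambda_j\ne\lambda_i}\frac{Q_{ij}}{\lambda_j-\lambda_i}=\frac1{4l}\sum d_i^2\big(2n-(n+2l-2)\delta_i\langle t^\theta\rangle_i\big).\tag{15}$$
If $i,j\le k$ and $\lambda_i<\lambda_j$, then $Q_{ij}\le Q_{ji}$. Hence
$$\frac{d_i^2Q_{ij}-d_j^2Q_{ji}}{d_i-d_j}=d_iQ_{ij}+d_jQ_{ji}+d_id_j\frac{Q_{ij}-Q_{ji}}{d_i-d_j}\le d_iQ_{ij}+d_jQ_{ji}.$$
It follows that $S\le\sum_id_i\sum_jw_{ij}(Q_{ij})_+$, where $w_{ij}=1$ for $j\le k$ and $w_{ij}=d_i/(\lambda_j-\lambda_i)$ for $j>k$. In both cases
$$w_{ij}\le\min\Big\{1,\frac{d_i+2\lambda_i}{\lambda_j+\lambda_i}\Big\}.$$

Put $e_i=\eta(\delta_i)/\delta_i$. Let $K_i=\delta_i/(4l)$ if $\delta_i<1$, and $K_i=0$ otherwise. Then $(e_i+K_i)(\delta_i+K_i)=(1+K_i)^2$, so
$$2a\cdot b-\delta_i|b|^2\le e_i|a|^2+K_i|b-a|^2\qquad(a,b\in\mathbb R^n).$$
Use this with $a=A_{ij}$ and $b=\lambda_i^{-\theta}B_{ij}$. Then apply Lemma 2 with $\omega=1$ and with $\omega(t)=(t+\lambda_i)^{-1}$, together with (10). We obtain
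$$S\le\sum\Big(e_id_i\lambda_i\langle t^{1-\theta}\rangle_i+K_i\theta^2(d_i^2+2d_i\lambda_i)V_i\Big),\qquad V_i=\Big\langle\frac{(t-1)^2}{t+1}\Big\rangle_i.\tag{16}$$

For $0<c<1$ and $t>0$,
$$t^c\le1+c(t-1)-\frac{c(1-c)}2\,\frac{(t-1)^2}{t+1}.$$
Indeed, the right side minus the left vanishes with its derivative at $t=1$. Its second derivative is $c(1-c)\big(t^{c-2}-4(t+1)^{-3}\big)$, which is nonnegative because $(t+1)^3\ge4t(t+1)\ge4t^{2-c}$.

Thus $\langle t^\theta\rangle_i$ and $\langle t^{1-\theta}\rangle_i$ are both at most $1-\frac\theta{2l}V_i$. Insert this in (15) and (16). The terms containing $V_i$ have a nonpositive total, provided that
$$K_i\theta\le\frac{(n+2l-2)\delta_i}{8l^2}\qquad\text{and}\qquad 2K_i\theta\le\frac{e_i}{2l}.$$
Both conditions are trivial if $K_i=0$. Otherwise they follow from $2l\theta\le n+2l-2$ and $\delta_i\theta<1\le e_i$. This proves (14). ∎

## 6. Proof of Theorem 4

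We first impose the constraint $u=0$ on a family of spheres, and then realize it by thin holes. This device was used for $l=2$, with one sphere near the boundary of a ball, in [DSZ]. Our radii and spectral estimates are different.

Let $\nu=n/2-1$, and let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$. We use the classical facts that $j_1>\nu$ and that $j_1/\nu,\ j_2/\nu\to1$. Throughout, $n$ is large and $o(1)$ refers to $n\to\infty$.

Put $S_k=\{|x|=j_k\}$ and $m_s(u)=\int|\xi|^{2s}|\hat u|^2$. By Jensen's inequality, $(m_s/m_0)^{1/s}$ is nondecreasing in $s$.

Each nodal domain of $|x|^{-\nu}J_\nu(|x|)$ has first Dirichlet Laplacian eigenvalue $1$. The ball of radius $j_2$ has first eigenvalue $(j_1/j_2)^2$. So for integers $s\ge1$ and $u\in H^s(\mathbb R^n)$,
$$m_s(u)\ge m_0(u)\quad\text{if }u|_{S_k}=0\text{ for all }k\ge1,\tag{17}$$
$$m_s(u)\ge(j_1/j_2)^{2s}m_0(u)\quad\text{if }u|_{S_k}=0\text{ for all }k\ge2.\tag{18}$$

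Let $D$ be a large ball centred at $0$, whose radius is not one of the $j_k$. Define
$$\mathcal V_s=\{u\in H_0^s(D):u|_{S_k}=0\text{ for all }k\ge2\}.$$
Let $E_s$ be the minimum of $m_s/m_0$ over the nonzero elements of $\mathcal V_s$ whose spherical means all vanish.

### Step 1. Choice of $D$ and $l$

Let $\psi$ be the normalized first Dirichlet Laplacian eigenfunction of the unit ball, and define $u$ by $\hat u=\psi$. Then $u(x)$ is a multiple of
$$|x|^{-\nu}\int_0^1J_\nu(j_1\rho)J_\nu(|x|\rho)\,\rho\,d\rho.$$
By orthogonality, $u$ vanishes on $S_k$ for $k\ge2$.

For integers $s\in[\tau\nu/2,\nu]$, integration by parts gives
$$\frac{m_s(x_1u)}{m_0(x_1u)}=j_1^{-2}\int|\xi|^{2s}|\nabla\psi|^2=m_s(u)+\frac{2s(\nu+s)}{j_1^2}m_{s-1}(u)\le5m_{s-1}(u).$$
Let $y(\rho)$ be $\rho^{(n-1)/2}\psi(\rho)$, normalized in $L^2(0,1)$. It satisfies $y(1)=0$ and $\int_0^1\big(y'^2+(\nu^2-\frac14)\rho^{-2}y^2\big)=j_1^2$. Hence $y(\rho)^2\le(1-\rho)(j_1^2-\nu^2+\frac14)$, and
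$$m_{s-1}(u)\le\frac{j_1^2-\nu^2+\frac14}{2s(2s-1)}=o(1).$$

Multiply $x_1u$ by a radial cutoff and take $D$ large enough. We obtain numbers $\varepsilon_n\to0$, which we may take to be at least $1/n$, such that for all these $s$,
$$e^{-\gamma_n\nu}\le E_s\le\varepsilon_n<1,\qquad \gamma_n:=2\log(j_2/j_1)\to0.$$
The lower bound comes from (18).

Consider the $\lceil\nu\sqrt{\gamma_n}\,\rceil$ consecutive quotients $E_s/E_{s-1}$ ending at $s=\lfloor\tau\nu\rfloor$. Their product is at most $e^{\gamma_n\nu}$, so one of them is at most $e^{\sqrt{\gamma_n}}$. Call its index $l=l_n$. Then
$$l/\nu\to\tau,\qquad E_{l-1}\ge(1-o(1))E_l.\tag{19}$$

### Step 2. Concentration near $S_1$

We claim that if $v\in\mathcal V_l$ and $m_l(v)\le\varepsilon_nm_0(v)$, then
$$\int\frac{v^2}{|x|^2}\ge\frac{1-o(1)}{\nu^2}\int v^2.\tag{20}$$

Normalize $m_0(v)=1$ and put $G=e^{-|x|^2/j_1^2}$. Then $\widehat{Gv}=e^{\Delta/j_1^2}\hat v$, so $|\widehat{Gv}|^2\le e^{\Delta/j_1^2}|\hat v|^2$ by Jensen's inequality. Since $l\le\nu<j_1$, we have $\Delta^r|\xi|^{2l}\le(8j_1^2)^r|\xi|^{2l-2r}$ for $0\le r\le l$. Moving the heat operator onto the polynomial $|\xi|^{2l}$ gives
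$$m_l(Gv)\le\sum_{r=0}^l\frac{8^r}{r!}m_{l-r}(v)\le\varepsilon_n\exp(8\varepsilon_n^{-1/l})=o(1).$$

The function $(G-e^{-1})v$ vanishes on every $S_k$, including $S_1$. By (17),
$$\int(G-e^{-1})^2v^2\le m_l\big((G-e^{-1})v\big)=o(1).$$
So for each fixed $\epsilon>0$, all but $o(1)$ of the mass of $v^2$ lies in $|x|\le(1+\epsilon)j_1$. This proves (20).

### Step 3. The first two eigenvalues on $\mathcal V_l$

The second eigenvalue of the form $m_l$ on $\mathcal V_l$ is at least $E_l$. To see this, impose the single condition $\int_{S_1}u=0$. The radial part of $u$ then has Rayleigh quotient at least $1>E_l$, by (17). The remaining part has quotient at least $E_l$. The two parts are orthogonal for both $m_0$ and $m_l$.

We now bound the first eigenvalue. The space $\mathcal V_l$ and both forms decompose along spherical harmonics. So $E_l$ has an eigenfunction $w=f(r)Y_d$, where $Y_d$ is a normalized real spherical harmonic of some degree $d\ge1$. Choose a normalized real $Y_{d-1}$ of degree $d-1$, and put
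$$v=rf(r)Y_{d-1},\qquad \kappa=\nu+d.$$
We claim that
$$m_l(v)=q(w,|x|^2w)-2l(\kappa-l)\,m_{l-1}(w).\tag{21}$$

First let $w=f(r)Y_d$ be any such function in $C_c^\infty(D)$, and let $F(\rho)=\int_0^\infty f(r)J_\kappa(r\rho)r^{\nu+1}dr$ be its Hankel transform. Then $m_s(w)=\int_0^\infty\rho^{2s+1}F^2$. The Hankel transforms of $v$ and $|x|^2w$ are, respectively,
$$F'+\frac\kappa\rho F\qquad\text{and}\qquad -F''-\frac{F'}\rho+\frac{\kappa^2}{\rho^2}F.$$
Put $I=\int_0^\infty\rho^{2l+1}(F'^2+\kappa^2\rho^{-2}F^2)$. Since $\int_0^\infty\rho^{2l}FF'=-l\,m_{l-1}(w)$, we find
$$m_l(v)=I-2\kappa l\,m_{l-1}(w),\qquad q(w,|x|^2w)=I-2l^2m_{l-1}(w).$$
This proves (21) for smooth $w$. It also shows that $w\mapsto v$ is bounded in $H_0^l(D)$, so (21) extends by density.

For our eigenfunction, $v\in\mathcal V_l$ and $q(w,|x|^2w)=E_l\,m_0(v)$. Since $\kappa>\nu\ge l$, (21) gives $m_l(v)\le\varepsilon_nm_0(v)$. Thus Step 2 applies to $v$. By (19) and (20),
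$$m_{l-1}(w)\ge E_{l-1}\int w^2=E_{l-1}\int\frac{v^2}{|x|^2}\ge\frac{1-o(1)}{\nu^2}\,E_l\,m_0(v).$$
Substituting in (21) yields
$$\frac{m_l(v)}{m_0(v)}\le\big(1-2\tau(1-\tau)+o(1)\big)E_l.\tag{22}$$

### Step 4. Passage to a smooth domain

Fix $n$ and $l$. Intersect $D\cap\bigcup_{k\ge2}S_k$ with a linear subspace of dimension $n-2l+2$. The result $M$ is a compact submanifold of $\mathbb R^n$ of codimension $2l-1\ge3$. Choose a dense sequence $(g_i)$ in $O(n)$ and put
$$Z_N=\bigcup_{i\le N}g_iM,\qquad U_N=D\setminus Z_N.$$
The set $U_N$ is open and connected.

*The function $v$ belongs to $H_0^l(U_N)$.* Its radial profile is in $H^l_{\rm loc}(0,\infty)$. So $v$ is $C^{l-1}$ near $Z_N$, and it vanishes on $Z_N$.

Take cutoffs $\zeta_h$ equal to $1$ near $Z_N$ and supported in its $h$-neighbourhood, with $|\nabla^r\zeta_h|\le Ch^{-r}$. That neighbourhood has volume $O(h^{2l-1})$. In $\nabla^l(\zeta_hv)$, every term containing a derivative of $\zeta_h$ is $O(h^{1-l})$. For the term $v\nabla^l\zeta_h$ this uses $v=O(h)$. These terms therefore have $L^2$ norm $O(h^{1/2})$. Also $\zeta_h\nabla^lv\to0$ in $L^2$. Thus $(1-\zeta_h)v\to v$ in $H^l$, as required.

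It follows that $\lambda_1(U_N)$ is at most the right side of (22).

*The limit of $\lambda_2(U_N)$ is at least $E_l$.* This sequence is nondecreasing. It is bounded because every $U_N$ contains a fixed ball. Along a subsequence, the first two eigenfunctions converge weakly in $H_0^l(D)$ and strongly in $L^2$ to an orthonormal pair.

The trace map $H^l\to L^2(M)$ is bounded, because $l>(2l-1)/2$. So both limits vanish on every $g_iM$. Rotations act continuously on $H^l$, so the limits vanish on $gM$ for every $g\in O(n)$. Averaging the squared traces over $O(n)$ shows that they vanish on the spheres $S_k$, $k\ge2$.

The limits therefore span a two-dimensional subspace of $\mathcal V_l$. By weak lower semicontinuity, $m_l\le\big(\lim_N\lambda_2(U_N)\big)m_0$ on this subspace. Step 3 gives $\lim_N\lambda_2(U_N)\ge E_l$.

Choose $N$ with $\lambda_2(U_N)\ge(1-1/n)E_l$. Exhaust $U_N$ by smooth connected subdomains. By the min–max principle and the density of $C_c^\infty(U_N)$, their first two eigenvalues converge to those of $U_N$. Taking a sufficiently large member as $\Omega_n$ and using (22) proves the theorem. ∎
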